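\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\title[Fractional Hardy inequality]{Short proofs of characterizations for fractional Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Dyda and V\"ah\"akangas, which characterize the fractional Hardy inequality by a Maz'ya type condition and by quasiadditivity of capacity over Whitney cubes. The maximal operator of the earlier proofs is replaced by a maximum of finitely many explicit functions, which we estimate pointwise. The same argument covers unbounded open sets and all exponents $0<p<\infty$.
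\end{abstract}

\maketitle

\section{Introduction}

Fix $0<s<1$, $0<p<\infty$ and an open set $\emptyset\ne G\subsetneq\R^n$, and put $\delta(x)=\dist(x,\partial G)$. We say that $G$ admits an $(s,p)$-Hardy inequality when, for some $C>0$,
\[
\int_G\frac{|u(x)|^p}{\delta(x)^{sp}}\,dx\le C\,[u]^p,
\qquad\text{where}\quad
[u]^p=\int_G\int_G\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy\,dx\,,
\]
for all $u$ in $C_c(G)$, the space of real continuous functions with compact support in $G$. A test function for a compact set $K\subset G$ is a function $u\in C_c(G)$ with $u\ge1$ on $K$. The capacity $\capa(K)=\capa_{s,p}(K,G)$ is the infimum of $[u]^p$ over these functions. Dyda and V\"ah\"akangas \cite{DV} found two characterizations of the Hardy inequality in terms of this capacity, and our purpose is to simplify the proofs of both. The first one reads as follows.

\begin{thm}\label{t.mazya}
The set $G$ admits an $(s,p)$-Hardy inequality if and only if, for some $c>0$ and all compact $K\subset G$,
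\[
\int_K\delta(x)^{-sp}\,dx\le c\,\capa(K)\,.
\]
\end{thm}

Results of this kind rest on the truncation method of Maz'ya; see \cite{M77,M85} and \cite{KK}. The proof in \cite{DV} truncates at dyadic levels and sums the interactions between all pairs of levels. We use the truncations $(1-t/|u|)_+$, $t>0$, instead. For these, the whole estimate reduces to one elementary integral in $t$.

The second characterization involves a Whitney decomposition $\W(G)$ of $G$. The capacity is called $\W(G)$-quasiadditive if, for some $N>0$,
\begin{equation}\label{e.quasi}
\sum_{Q\in\W(G)}\capa(K\cap Q)\le N\capa(K)
\end{equation}
for all compact $K\subset G$. It is weakly $\W(G)$-quasiadditive if \eqref{e.quasi} is only required for finite unions $K$ of Whitney cubes. We write $E_Gu$ for the extension of $u$ by zero to $\R^n$, and $[\,\cdot\,]_{\R^n}$ for the analogue of $[\,\cdot\,]$ with both integrals over $\R^n$. We say that $G$ admits an $(s,p)$-zero extension if $[E_Gu]_{\R^n}\le C[u]$ for some $C>0$ and all $u\in C_c(G)$.

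\begin{thm}\label{t.second}
If $sp<n$, then the following conditions are equivalent.
\begin{itemize}
\item[(1)] $G$ admits an $(s,p)$-Hardy inequality.
\item[(2)] The capacity is $\W(G)$-quasiadditive, and $G$ admits an $(s,p)$-zero extension.
\item[(3)] The capacity is weakly $\W(G)$-quasiadditive, and $G$ admits an $(s,p)$-zero extension.
\item[(4)] The capacity is weakly $\W(G)$-quasiadditive, and there is $c>0$ such that $\diam(Q)^{n-sp}\le c\,\capa(Q)$ for all $Q\in\W(G)$.
\end{itemize}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ and $(1)\Leftrightarrow(4)$ hold also when $sp\ge n$.
\end{thm}

For bounded $G$, $p>1$ and $sp<n$, the equivalence of (1), (2) and (3) is the theorem of \cite{DV}. Condition (4) was proposed there, and Luiro and V\"ah\"akangas \cite{LV} proved it equivalent to (1) under the same assumptions. Hurri-Syrj\"anen and V\"ah\"akangas \cite{HV} obtained a related characterization for unbounded John domains.

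The difficult part is to deduce (1), and we keep the plan of Lehrb\"ack and Shanmugalingam \cite{LS} that is followed in \cite{DV,LV}. Given a test function $u$, one selects the Whitney cubes on which $u$ is large, and then needs a test function for their union whose seminorm is controlled by $[u]$. In the first order setting this step is done with Harnack inequalities in \cite{LS}, and with a discrete convolution and the maximal function theorem in \cite{ILV}. In \cite{DV,LV} the new test function is a multiple of the local maximal function of $u$. One then has to prove that it is continuous, and to know that the local maximal operator is bounded on a fractional Sobolev space; this is Luiro's theorem \cite{L} in \cite{DV}, and the main theorem of \cite{LV}.

We simply take the maximum of $u$ and the cutoff functions of the selected cubes. A cutoff exceeds $u$ only at points where $u$ is small although it is large on half of a nearby cube. At such a point, the energy density of $u$ already dominates that of the cutoff. No maximal operator, partition of unity, Poincar\'e inequality or Sobolev embedding is needed, and the only result we quote is the existence of Whitney decompositions.

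The choice of this test function and of the truncations above is what we contribute; the other devices are familiar. Selecting cubes by half of their measure amounts to using medians in place of averages, as is done for Besov capacities in \cite{N}. A pointwise comparison between the Hardy weight and the energy density is used by Dyda in \cite{D}. The proof of $(1)\Rightarrow(2)$ is a shortened form of the arguments in \cite[\S4]{DV} and \cite[\S6]{ILTV}.

In \S\ref{s.prelim} we record two pointwise estimates near a Whitney cube. Theorem~\ref{t.mazya} is proved in \S\ref{s.mazya}, and Theorem~\ref{t.second} in \S\ref{s.necessary} and \S\ref{s.sufficient}.

\section{Preliminaries}\label{s.prelim}

The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $n,s,p$ and the constants in the hypotheses at hand.

\subsection{Whitney cubes}
The family $\W(G)$ consists of closed cubes with disjoint interiors and union $G$, such that $d_Q\le\dist(Q,\partial G)\le4d_Q$, where $d_Q=\diam(Q)$; see \cite[VI.1]{S}. For $Q\in\W(G)$ let
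\[
Q^*=\{x:\dist(x,Q)\le d_Q/2\},\qquad
\phi_Q(x)=\bigl(1-2\dist(x,Q)/d_Q\bigr)_+\,.
\]
Then $Q^*$ is a compact subset of $G$, and $\phi_Q$ equals $1$ on $Q$ and vanishes outside $Q^*$. By the triangle inequality,
\begin{equation}\label{e.whitney}
d_Q/2\le\delta(x)\le6d_Q
\quad\text{and}\quad
Q\subset\overline B(x,3\delta(x))
\qquad\text{for }x\in Q^*.
\end{equation}
Comparing volumes, we see that $\sum_Q\chi_{Q^*}\lesssim1$, and that a compact subset of $G$ meets only finitely many Whitney cubes.

\subsection{Energy density}
For $u\in C_c(G)$ and $x\in G$ we set
\[
Du(x)=\int_G\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy\,,
\qquad\text{so that}\quad [u]^p=\int_G Du(x)\,dx\,.
\]

\begin{lem}\label{l.density}
Let $Q\in\W(G)$ and $x\in Q^*$.
\begin{itemize}
\item[(a)] We have $D\phi_Q(x)\lesssim\delta(x)^{-sp}$.
\item[(b)] If $u\in C_c(G)$ and $|u(x)-u(y)|\ge1$ for all $y$ in a subset of $Q$ of measure at least $|Q|/2$, then $\delta(x)^{-sp}\lesssim Du(x)$.
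\end{itemize}
\end{lem}

\begin{proof}
By \eqref{e.whitney} and $0<s<1$, we have
\[
D\phi_Q(x)\le\int_{\R^n}\frac{\min\{1,2|h|/d_Q\}^p}{|h|^{n+sp}}\,dh\lesssim d_Q^{-sp}\lesssim\delta(x)^{-sp}.
\]
In (b), \eqref{e.whitney} gives $Du(x)\ge\frac12|Q|\,(3\delta(x))^{-n-sp}\gtrsim\delta(x)^{-sp}$.
\end{proof}

\section{Maz'ya-type characterization}\label{s.mazya}

As in \cite{DV}, we allow a general weight. Theorem \ref{t.mazya} is the case $\omega=\delta^{-sp}$.

\begin{prop}\label{p.mazya}
For a measurable $\omega:G\to[0,\infty)$, consider the conditions
\begin{itemize}
\item[(A)] $\int_G|u|^p\omega\,dx\le C\,[u]^p$ for all $u\in C_c(G)$;
\item[(B)] $\int_K\omega\,dx\le c\,\capa(K)$ for all compact $K\subset G$.
\end{itemize}
Then \textup{(A)} implies \textup{(B)} with $c=C$, and \textup{(B)} implies \textup{(A)} with $C=4^pc$.
\end{prop}

\begin{proof}
Applying (A) to the test functions for $K$ gives (B). Conversely, assume (B) and let $u\in C_c(G)$. For $t>0$ define
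\[
u_t=1-\frac{t}{\max\{|u|,t\}}\in C_c(G)\,.
\]
Let $x,y\in G$ be labelled so that $a=|u(y)|\le|u(x)|=b$. If $t\ge b$, then $u_t(x)=u_t(y)=0$. If $t<b$, then with $m=\max\{a,t\}$,
\[
0\le u_t(x)-u_t(y)=\frac tm\cdot\frac{b-m}{b}\le\frac{b-a}{b}\,.
\]
Since $\int_0^b pt^{p-1}\,dt=b^p$, it follows that
\begin{equation}\label{e.truncation}
\int_0^\infty|u_t(x)-u_t(y)|^p\,pt^{p-1}\,dt\le(b-a)^p\le|u(x)-u(y)|^p.
\end{equation}
Now $2u_t$ is a test function for the compact set $\{|u|\ge2t\}$. By (B), \eqref{e.truncation} and Tonelli's theorem,
\begin{align*}
\int_G|u|^p\omega\,dx
&=2^p\int_0^\infty\biggl(\int_{\{|u|\ge2t\}}\omega\,dx\biggr)pt^{p-1}\,dt\\
&\le4^pc\int_0^\infty[u_t]^p\,pt^{p-1}\,dt\le4^pc\,[u]^p.\qedhere
\end{align*}
\end{proof}

\section{Necessary conditions for Hardy}\label{s.necessary}

The next proposition is the implication $(1)\Rightarrow(2)$ of Theorem \ref{t.second}. It also yields $(1)\Rightarrow(4)$, when combined with Theorem \ref{t.mazya} for $K=Q$. The implication $(2)\Rightarrow(3)$ holds by definition.

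\begin{prop}\label{p.necessary}
If $G$ admits an $(s,p)$-Hardy inequality, then the capacity is $\W(G)$-quasiadditive and $G$ admits an $(s,p)$-zero extension.
\end{prop}

\begin{proof}
Let $u\in C_c(G)$. As $B(x,\delta(x))\subset G$ for $x\in G$, the Hardy inequality gives
\begin{align*}
[E_Gu]_{\R^n}^p&=[u]^p+2\int_G\int_{\R^n\setminus G}\frac{|u(x)|^p}{|x-y|^{n+sp}}\,dy\,dx\\
&\lesssim[u]^p+\int_G|u|^p\delta^{-sp}\,dx\lesssim[u]^p.
\end{align*}

Suppose next that $u$ is a test function for $K$. Then $u\phi_Q$ is a test function for $K\cap Q$ that vanishes outside $Q^*$, so by symmetry
\[
\capa(K\cap Q)\le2\int_{Q^*}D(u\phi_Q)\,dx\,.
\]
The inequality
\[
|(u\phi_Q)(x)-(u\phi_Q)(y)|\le|u(x)-u(y)|+|u(x)|\,|\phi_Q(x)-\phi_Q(y)|
\]
and Lemma \ref{l.density}(a) show that $D(u\phi_Q)\lesssim Du+|u|^p\delta^{-sp}$ on $Q^*$. Since the sets $Q^*$ have bounded overlap,
\[
\sum_{Q\in\W(G)}\capa(K\cap Q)\lesssim[u]^p+\int_G|u|^p\delta^{-sp}\,dx\lesssim[u]^p.
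\]
The infimum over $u$ gives \eqref{e.quasi}.
\end{proof}

\section{Sufficient conditions for Hardy}\label{s.sufficient}

It remains to prove $(3)\Rightarrow(4)\Rightarrow(1)$. The first implication follows from a standard telescoping argument, and only here do we use $sp<n$.

\begin{lem}\label{l.cube}
If $sp<n$ and $G$ admits an $(s,p)$-zero extension, then $d_Q^{n-sp}\lesssim\capa(Q)$ for all $Q\in\W(G)$.
\end{lem}

\begin{proof}
Let $u$ be a test function for $Q$, let $v=E_Gu$, and let $Q_j$ be the cube concentric with $Q$ and $2^j$ times as large. Put $q=\max\{p,1\}$, so that $f\mapsto(\int|f|^p)^{1/q}$ is subadditive on every measure space, and set
\[
a_j=\biggl(\frac1{|Q_j|}\int_{Q_j}|v|^p\,dx\biggr)^{1/q},\qquad j=0,1,\dots
\]
Then $a_0\ge1$ and $a_j\to0$. Subadditivity on $Q_j\times Q_{j+1}$ gives
\begin{align*}
a_j-a_{j+1}&\le\biggl(\frac1{|Q_j||Q_{j+1}|}\int_{Q_j}\int_{Q_{j+1}}|v(x)-v(y)|^p\,dy\,dx\biggr)^{1/q}\\
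&\lesssim\bigl((2^jd_Q)^{sp-n}\,[v]_{\R^n}^p\bigr)^{1/q}.
\end{align*}
Summing the geometric series, we obtain $d_Q^{n-sp}\lesssim[v]_{\R^n}^p\lesssim[u]^p$.
\end{proof}

\begin{prop}\label{p.sufficient}
If the capacity is weakly $\W(G)$-quasiadditive and $d_Q^{n-sp}\lesssim\capa(Q)$ for all $Q\in\W(G)$, then $G$ admits an $(s,p)$-Hardy inequality.
\end{prop}

\begin{proof}
Let $v$ be a test function for a compact set $K\subset G$, and put $u=3|v|$. Thus $u\ge0$ in $G$, $u\ge3$ on $K$, and $[u]\le3[v]$. In view of Theorem \ref{t.mazya}, it is enough to show that $\int_K\delta^{-sp}\,dx\lesssim[u]^p$. Let
\[
\E=\bigl\{Q\in\W(G):|Q\cap\{u\ge2\}|\ge|Q|/2\bigr\},\qquad F=\bigcup_{Q\in\E}Q\,.
\]
The family $\E$ is finite, because $u$ has compact support.

A point $x\in K\setminus F$ lies in a Whitney cube $Q\notin\E$. Since $u(x)\ge3$, while $u<2$ on at least half of $Q$, Lemma \ref{l.density}(b) gives $\delta(x)^{-sp}\lesssim Du(x)$. On $F$ we use \eqref{e.whitney} and the two hypotheses. Altogether,
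\begin{equation}\label{e.split}
\int_K\delta^{-sp}\,dx\lesssim[u]^p+\sum_{Q\in\E}d_Q^{n-sp}\lesssim[u]^p+\capa(F)\,.
\end{equation}

To estimate $\capa(F)$, let $w$ be the pointwise maximum of $u$ and the functions $\phi_Q$, $Q\in\E$. This is a test function for $F$. We claim that
\begin{equation}\label{e.key}
\int_G\frac{(w(x)-w(y))_+^p}{|x-y|^{n+sp}}\,dy\lesssim Du(x)\qquad\text{for every }x\in G.
\end{equation}
If $w(x)=u(x)$, then $w(x)-w(y)\le u(x)-u(y)$ for all $y$, and \eqref{e.key} is clear. Otherwise there is $Q\in\E$ with
\[
0\le u(x)<w(x)=\phi_Q(x)\le1\,.
\]
In this case $w(x)-w(y)\le\phi_Q(x)-\phi_Q(y)$ for all $y$, so the integral in \eqref{e.key} is at most $D\phi_Q(x)$. Moreover, $x\in Q^*$ and $u(x)<1$, while $u\ge2$ on at least half of $Q$. The two parts of Lemma \ref{l.density} therefore give
\[
D\phi_Q(x)\lesssim\delta(x)^{-sp}\lesssim Du(x)\,,
\]
which proves the claim. By symmetry and \eqref{e.key},
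\[
\capa(F)\le[w]^p=2\int_G\int_G\frac{(w(x)-w(y))_+^p}{|x-y|^{n+sp}}\,dy\,dx\lesssim[u]^p.
\]
Inserting this in \eqref{e.split} completes the proof of the proposition, and of Theorem \ref{t.second}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{D}
B.~Dyda.
A fractional order Hardy inequality.
\emph{Illinois J. Math.}, 48:575--588, 2004.

\bibitem{DV}
B.~Dyda and A.~V. V\"ah\"akangas.
Characterizations for fractional Hardy inequality.
\emph{Adv. Calc. Var.}, 8:173--182, 2015. arXiv:1308.1886.

\bibitem{HV}
R.~Hurri-Syrj\"anen and A.~V. V\"ah\"akangas.
Fractional Sobolev--Poincar\'e and fractional Hardy inequalities in unbounded John domains.
\emph{Mathematika}, 61:385--401, 2015. arXiv:1311.2863.

\bibitem{ILTV}
L.~Ihnatsyeva, J.~Lehrb\"ack, H.~Tuominen, and A.~V. V\"ah\"akangas.
Fractional Hardy inequalities and visibility of the boundary.
\emph{Studia Math.}, 224:47--80, 2014. arXiv:1305.4616.

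\bibitem{ILV}
L.~Ihnatsyeva, J.~Lehrb\"ack, and A.~V. V\"ah\"akangas.
Hardy--Sobolev inequalities and weighted capacities in metric spaces.
\emph{Math. Scand.}, 128, 2022. arXiv:2106.05595.

\bibitem{KK}
J.~Kinnunen and R.~Korte.
Characterizations for the Hardy inequality.
In \emph{Around the research of Vladimir Maz'ya. I}, pages 239--254. Springer, New York, 2010.

\bibitem{LS}
J.~Lehrb\"ack and N.~Shanmugalingam.
Quasiadditivity of variational capacity.
\emph{Potential Anal.}, 40:247--265, 2014.

\bibitem{L}
H.~Luiro.
On the regularity of the Hardy--Littlewood maximal operator on subdomains of $\R^n$.
\emph{Proc. Edinb. Math. Soc. (2)}, 53:211--237, 2010.

\bibitem{LV}
H.~Luiro and A.~V. V\"ah\"akangas.
Local maximal operators on fractional Sobolev spaces.
\emph{J. Math. Soc. Japan}, 68:1357--1368, 2016. arXiv:1406.1637.

\bibitem{M77}
V.~G. Maz'ya.
Strong capacity-estimates for ``fractional'' norms.
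\emph{Zap. Nauchn. Sem. LOMI}, 70:161--168, 1977.

\bibitem{M85}
V.~G. Maz'ya.
\emph{Sobolev spaces}.
Springer-Verlag, Berlin, 1985.

\bibitem{N}
J.~Nuutinen.
The Besov capacity in metric spaces.
arXiv:1509.02068.

\bibitem{S}
E.~M. Stein.
\emph{Singular integrals and differentiability properties of functions}.
Princeton University Press, Princeton, N.J., 1970.

\end{thebibliography}

\end{document}
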